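\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\title{Slow motion for the 1D Swift--Hohenberg equation\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hayrapetyan and Rinaldi bounded the Swift--Hohenberg energy of a function on the one--dimensional torus from below in terms of the number of its zeros, up to an exponentially small error, and deduced that transition layers move exponentially slowly. We give a short, self--contained proof of both results, with the same exponent. The energy bound comes from completing a square in the energy density. It requires no minimizers, no Euler--Lagrange equation and no linearization theorem, and it holds for every $\e>0$ and every spacing of the zeros.
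\end{abstract}

\section{Introduction, Motivation and Main Results}

Swift and Hohenberg \cite{SH} proposed a fourth order parabolic equation to describe the onset of convection patterns. On a long periodic domain, rescaled to the unit torus $\T=\R/\mathbb Z$, a bistable version of their equation reads
\begin{equation}\label{PDE}
\begin{cases}
u_t=-W'(u)-2\e^2q\,u_{xx}-2\e^4u_{xxxx}, & x\in\T,\ t>0,\\
u(x,0)=u_{0,\e}(x), & x\in\T.
\end{cases}
\end{equation}
Here $W$ is an even potential with wells at $\pm1$, and $\e$ and $q$ are small positive parameters. The flow decreases the energy
\begin{equation}\label{energy}
E_\e(u;\T):=\int_\T\Big(\frac1\e W(u)-\e q\,u_x^2+\e^3u_{xx}^2\Big)\,dx,
\end{equation}
so a configuration of transition layers can move only if it has energy to spare. This note gives an elementary proof of the estimate of Hayrapetyan and Rinaldi \cite{HR} which shows how little there is to spare.

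\subsection{The Allen--Cahn Equation and Higher Order Models}

For the Allen--Cahn equation $u_t=\e^2u_{xx}-W'(u)$, the exponentially slow motion of layers was described by Carr and Pego \cite{CP} and by Fusco and Hale \cite{FH}. Bronsard and Kohn \cite{BK} showed that slowness already follows from a static fact: the energy of $N$ layers is at least $N$ times the cost of one, up to an error smaller than any power of $\e$. Grant \cite{Grant} made this error exponentially small by an iteration, and Bellettini, Nayam and Novaga \cite{BNN} identified its leading terms.

Energies with higher derivatives were treated by Kalies, VanderVorst and Wanner \cite{KVW}. Their error is of order $\exp(-\lambda d/3\e)$, where $d$ measures the spacing of the layers and $\lambda$ is below the decay rate of the linearized problem at the wells. Their coercivity assumption does not allow the negative term in \eqref{energy}; see \cite[Section 1.1]{HR}. That term can be controlled for small $q$ by the interpolation inequalities of Chermisi, Dal Maso, Fonseca and Leoni \cite{CDFL} and of Cicalese, Spadaro and Zeppieri \cite{CSZ}. These authors extended to small $q>0$ the $\Gamma$--convergence theorem proved for $q=0$ by Fonseca and Mantegazza \cite{FM}.

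In \cite{HR} the error for \eqref{energy} is brought down to $\exp(-\gamma d/\e)$, where $\gamma$ is the linear decay rate itself. The proof replaces the given function by a minimizer between each pair of consecutive zeros. An auxiliary boundary value problem shows that this minimizer stays near a well. Its Euler--Lagrange equation is then written as a system in $\R^4$ and conjugated to a linear one by Sell's $C^1$ linearization theorem \cite{Sell}, after a check of nonresonance conditions. We know of no other proof of this estimate. The one given below needs none of these steps.

\subsection{Statement of Main Results}

The cost of one layer is
\begin{equation}\label{m1}
m_1:=\inf\Big\{\int_\R\big(W(v)-q(v')^2+(v'')^2\big)\,dx:\ v\in H^2_{\rm loc}(\R),\ \lim_{x\to\pm\infty}v(x)=\pm1\Big\},
\end{equation}
and the exponent of \cite{HR} is
\begin{equation}\label{gamma}
\gamma:=\frac12\Big(\sqrt{2W''(1)}-q\Big)^{1/2}.
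\end{equation}

\begin{thm}\label{main}
Let $W$ satisfy \eqref{w1}--\eqref{w2}. There is $q_0>0$, depending only on $W$, such that for each $q$ with $-\sqrt{2W''(1)}<q<q_0$ there is $C_0=C_0(W,q)>0$ with the following property. If $\e>0$ and $w\in H^2(\T)$ vanishes at the points $x_1<\dots<x_N<x_{N+1}:=x_1+1$, then
\begin{equation}\label{mainbound}
E_\e(w;\T)\ge Nm_1-C_0\sum_{k=1}^N\exp\Big(-\frac{\gamma d_k}{\e}\Big),\qquad d_k:=x_{k+1}-x_k.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{HR}, whose setting is $0<q<q_0$, $W\in C^5$, $d_k\ge\alpha_0$ and $\e<\e_0$, with $q_0$ and $\e_0$ allowed to depend on $\alpha_0$. The version on an interval is given in Remark \ref{interval}.
\end{rem}

For the dynamics we consider solutions of \eqref{PDE} with $u^\e\in L^2((0,T);H^4(\T))$ and $u^\e_t\in L^2((0,T);H^2(\T))$ for every $T>0$. As in \cite{HR}, this regularity is a hypothesis. The next result is \cite[Theorem 1.3]{HR}, stated with an explicit rate.

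\begin{thm}\label{slow}
Let $W$, $q$ and $C_0$ be as in Theorem \ref{main}. Let $v\in BV(\T;\{\pm1\})$ have $N\ge1$ jumps, let $d$ be the least distance between consecutive jumps, and let $0<\delta<d/4$. Suppose that $u^\e$ is a solution of \eqref{PDE} as above, and that for some $h:(0,\infty)\to(0,\infty)$,
\begin{equation}\label{data}
\|u_{0,\e}-v\|_{L^1(\T)}\le\delta,\qquad E_\e(u_{0,\e};\T)\le Nm_1+\frac1{h(\e)}.
\end{equation}
Set $T_\e:=\delta^2\min\{h(\e),\exp((d-4\delta)\gamma/\e)\}$. If $\e<(1+C_0N)^{-1}$, then
\begin{equation}\label{slowbound}
\sup_{0\le t\le T_\e}\|u^\e(\cdot,t)-u_{0,\e}\|_{L^1(\T)}\le\delta\sqrt{(1+C_0N)\,\e}.
\end{equation}
In particular, the left--hand side tends to $0$ as $\e\to0^+$.
\end{thm}

\subsection{Outline of the Proof}

We cut the torus at the zeros of $w$ and halfway between them, and rescale by $\e$. The task is then to show that a function $u$ on $(0,\ell)$ with $u(0)=0$ has energy at least $m_1/2-Ce^{-2\gamma\ell}$. Near the well $1$, with $\phi=u-1$ and a suitable $a>0$, the energy density equals
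\[
(\phi''+2\gamma\phi'+a\phi)^2+(\text{an exact derivative})+O(|\phi|^3).
\]
At any point we may discard the rest of $u$ and attach instead the tail for which the square vanishes. By the definition of $m_1$, the result costs at least $m_1/2$. Hence, if $u$ costs less than $m_1/2$, the discarded part is cheaper than the tail, wherever we cut. Used roughly, this gives exponential decay of $u$ towards a well at some rate. Used a second time, it shows that the square is small. Thus $\phi$ almost solves the damped oscillator equation $\phi''+2\gamma\phi'+a\phi=0$, and so it decays at the rate $\gamma$.

Several ingredients are borrowed. Cutting at the zeros comes from \cite{BNN,HR}. The exponential tail is the one used at the end of the proof in \cite{HR}, where it is attached to a minimizer at the midpoint only. The completed square is a variant of an identity of Hardy, Littlewood and P\'olya \cite[Section 7.8]{HLP}. The rough decay is an instance of Widman's hole--filling argument \cite{Widman}, and is close in spirit to Grant's iteration \cite{Grant}. Lemma \ref{interp} is a form of the interpolation inequality of \cite{CDFL,CSZ}. The contribution here is to combine these so that the exact rate is obtained directly for the given function, in Steps 2 and 3 of Proposition \ref{half}. Everything that is used is proved below.

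Section 2 contains the proof of Theorem \ref{main}. In Section 3 we deduce Theorem \ref{slow} by the method of \cite{BK,Grant}.

\section{Preliminaries, Assumptions and the Energy Estimate}

Our hypotheses on the potential are
\begin{align}
\label{w1}&W\in C^3(\R),\quad W(1)=0,\quad W(-s)=W(s)\ \text{ for all } s\in\R;\\
\label{w2}&W(s)\ge c_W(|s|-1)^2\ \text{ for all } s\in\R, \text{ where } c_W>0.
\end{align}
They follow from those of \cite{HR}, and they imply $W'(1)=0$ and $W''(1)>0$. We put $a:=\sqrt{W''(1)/2}$. By Taylor's formula, for each $M>0$,
\begin{equation}\label{taylor}
R(s):=W(1+s)-a^2s^2\quad\text{satisfies}\quad |R(s)|\le C_M|s|^3\ \text{ for } |s|\le M.
\end{equation}
The letter $C$ denotes positive constants that depend only on $W$ and $q$, while $C_M$ may also depend on $M$. Both may change from line to line.

\subsection{An Interpolation Inequality}

For an interval $I$ and $u\in H^2(I)$, let
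\[
E(u;I):=\int_I\big(W(u)-q(u')^2+(u'')^2\big)\,dx,\qquad
\psi_u:=\big((|u|-1)^2+(u')^2\big)^{1/2}.
\]
Thus $\psi_u$ is the distance from $(u,u')$ to the nearer of the points $(\pm1,0)$. Neither $E$ nor $\psi_u$ changes when $u$ is replaced by $-u$.

\begin{lemma}\label{interp}
There are $0<q_0\le\min\{1/4,2a\}$ and $K>0$, depending only on $W$, such that for all $q<q_0$, all bounded intervals $I$ of length at least $1$, and all $u\in H^2(I)$,
\begin{equation}\label{sup}
\max_{\bar I}\psi_u^2\le K\,E(u;I).
\end{equation}
In particular, $E(u;I)\ge0$.
\end{lemma}

\begin{proof}
Write $A(J):=\int_J(W(u)+(u'')^2)\,dx$. Let $J\subset\bar I$ be a closed interval of length $1$, and let $p:=\min_J|u'|$. If $p>0$, then $u$ is monotone on $J$, and each of the two sets $\{x\in J:|u(x)\mp1|<p/8\}$ has measure at most $1/4$. By \eqref{w2}, $A(J)\ge c_Wp^2/128$, which also holds if $p=0$. Moreover,
\[
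\max_J|u'|\le p+A(J)^{1/2},\qquad
\max_J\big||u|-1\big|\le\big(A(J)/c_W\big)^{1/2}+\max_J|u'|.
\]
Therefore $\max_J\psi_u^2\le K_0A(J)$, where $K_0\ge1$ depends only on $c_W$.

Cover $\bar I$ by such intervals $J$, with almost every point in at most two of them. This gives $\max_{\bar I}\psi_u^2\le K_0A(I)$ and $\int_I(u')^2dx\le2K_0A(I)$. If $q<q_0:=\min\{1/(4K_0),2a\}$, then $E(u;I)\ge A(I)/2$, and \eqref{sup} holds with $K=2K_0$.
\end{proof}

The last two bounds also show that the integral in \eqref{m1} converges absolutely if $A(\R)<\infty$, and diverges to $+\infty$ otherwise, and that $0\le m_1<\infty$. From now on we fix $q\in(-2a,q_0)$.

\subsection{Completing the Square}

Since $|q|<2a$, the number $\omega:=\frac12(2a+q)^{1/2}$ is positive, and so is $\gamma=\frac12(2a-q)^{1/2}$. With $\mu:=\gamma+i\omega$ we have $|\mu|^2=a$. To a real function $\phi$ of class $H^2$ we associate
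\[
\zeta_\phi:=\phi'+\mu\phi,\qquad
P_\phi:=\phi''+2\gamma\phi'+a\phi,\qquad
Q_\phi:=2\gamma(\phi')^2+2a\phi\phi'+2\gamma a\phi^2.
\]
Because $|\zeta_\phi|^2=(\phi'+\gamma\phi)^2+\omega^2\phi^2$, we have the pointwise bounds
\begin{equation}\label{equiv}
C^{-1}\big(\phi^2+(\phi')^2\big)\le|\zeta_\phi|^2\le C\big(\phi^2+(\phi')^2\big),\qquad
|Q_\phi|\le C\big(\phi^2+(\phi')^2\big).
\end{equation}

\begin{lemma}\label{square}
For every $\phi\in H^2((s,t))$,
\begin{align}
\label{identity}E(1+\phi;(s,t))&=\int_s^tP_\phi^2\,dx+Q_\phi(s)-Q_\phi(t)+\int_s^tR(\phi)\,dx,\\
\label{damping}|\zeta_\phi(t)|&\le e^{-\gamma(t-s)}|\zeta_\phi(s)|+\int_s^t|P_\phi|\,dx.
\end{align}
\end{lemma}

\begin{proof}
Expanding gives $P_\phi^2-Q_\phi'=(\phi'')^2+(4\gamma^2-2a)(\phi')^2+a^2\phi^2$. Since $4\gamma^2-2a=-q$, we obtain \eqref{identity}. Next, $\zeta_\phi'+\bar\mu\zeta_\phi=P_\phi$, that is, $(e^{\bar\mu x}\zeta_\phi)'=e^{\bar\mu x}P_\phi$. Integrating over $(s,t)$ yields \eqref{damping}.
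\end{proof}

The definition of $m_1$ enters only through the following comparison.

\begin{lemma}\label{tail}
Let $u\in H^2((0,\ell))$ with $u(0)=0$, and let $s\in[0,\ell]$ satisfy $\psi_u(s)\le M$. If $u(s)\ge0$, then
\begin{equation}\label{fine}
\frac{m_1}2-E(u;(0,s))\le Q_{u-1}(s)+C_M\psi_u(s)^3.
\end{equation}
Whatever the sign of $u(s)$,
\begin{equation}\label{rough}
\frac{m_1}2-E(u;(0,s))\le C_M\psi_u(s)^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u(s)\ge0$. Let $\eta$ solve the linear equation $P_\eta=0$ on $[s,\infty)$, with $\eta(s)=u(s)-1$ and $\eta'(s)=u'(s)$. By \eqref{damping} and \eqref{equiv}, $|\eta(x)|+|\eta'(x)|\le C\psi_u(s)e^{-\gamma(x-s)}$. Letting $t\to\infty$ in \eqref{identity} and using \eqref{taylor}, we find
\[
E(1+\eta;(s,\infty))\le Q_{u-1}(s)+C_M\psi_u(s)^3.
\]
Consider the odd function on $\R$ that equals $u$ on $[0,s]$ and $1+\eta$ on $[s,\infty)$. It is $C^1$ and piecewise $H^2$, so it is admissible in \eqref{m1}. As $W$ is even, $m_1\le2E(u;(0,s))+2E(1+\eta;(s,\infty))$, which proves \eqref{fine}. For \eqref{rough}, apply \eqref{fine} to $u$ or to $-u$ and use \eqref{equiv}.
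\end{proof}

\begin{prop}\label{half}
If $\ell\ge1$ and $u\in H^2((0,\ell))$ satisfies $u(0)=0$, then
\[
E(u;(0,\ell))\ge\frac{m_1}2-Ce^{-2\gamma\ell}.
\]
\end{prop}

\begin{proof}
Let $D:=m_1/2-E(u;(0,\ell))$ and $\psi:=\psi_u$. We may assume that $D>0$. By Lemma \ref{interp}, $D\le m_1/2$ and $\psi\le M:=(Km_1/2)^{1/2}$ on $[0,\ell]$. So Lemma \ref{tail} applies at every point, with constants depending only on $W$ and $q$. Put $n:=\lfloor\ell\rfloor$ and, for $k=0,\dots,n-1$,
\[
F_k:=E(u;(k,\ell))\ge0,\qquad\text{so that}\qquad \frac{m_1}2-E(u;(0,k))=D+F_k.
\]

\noindent{\bf Step 1: Decay at some rate.} By \eqref{rough},
\begin{equation}\label{cut}
D+F_k\le C\psi(k)^2,\qquad 0\le k\le n-1.
\end{equation}
If $k\le n-2$, then \eqref{sup} on $(k,k+1)$ gives $\psi(k)^2\le K(F_k-F_{k+1})$. Hence $F_k\le C(F_k-F_{k+1})$, and so $F_{k+1}\le e^{-2\kappa}F_k$ for some $\kappa=\kappa(W,q)>0$.

Given $k\le n-1$ and $x\in[k,\ell]$, let $j:=\min\{\lfloor x\rfloor,n-1\}$. Then $j\ge k$ and $j>x-2$. By \eqref{sup} on $(j,\ell)$, $\psi(x)^2\le KF_j\le Ke^{-2\kappa(j-k)}F_k$. Together with \eqref{cut} and $\psi(0)\le M$, this gives
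\begin{equation}\label{decay}
\psi(x)\le Ce^{-\kappa(x-k)}\psi(k)\quad\text{for } k\le x\le\ell,
\qquad\text{and in particular}\qquad \psi(x)\le Ce^{-\kappa x}.
\end{equation}

\noindent{\bf Step 2: The square is small.} By \eqref{decay}, there is an integer $k_0=k_0(W,q)\ge0$ such that $\psi(x)<1$ whenever $k_0\le x\le\ell$. If $n\le k_0$, the proposition follows from $D\le m_1/2$, so let $n>k_0$. Since $u$ has no zero in $[k_0,\ell]$, we may assume, replacing $u$ by $-u$ if necessary, that $u>0$ there. Set $\phi:=u-1$. Then $\psi^2=\phi^2+(\phi')^2$ on $[k_0,\ell]$.

For $k_0\le k\le n-1$, identity \eqref{identity} and inequality \eqref{fine} give
\[
\int_k^\ell P_\phi^2\,dx+Q_\phi(k)-Q_\phi(\ell)+\int_k^\ell R(\phi)\,dx
=F_k\le D+F_k\le Q_\phi(k)+C\psi(k)^3.
\]
The terms $Q_\phi(k)$ cancel. Using \eqref{taylor} and \eqref{equiv}, and then \eqref{decay}, we obtain
\begin{equation}\label{small}
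\int_k^\ell P_\phi^2\,dx\le C\Big(\psi(k)^3+\int_k^\ell\psi^3\,dx+\psi(\ell)^2\Big)
\le C\big(e^{-\kappa k}+e^{-2\kappa(\ell-k)}\big)\psi(k)^2.
\end{equation}

\noindent{\bf Step 3: Decay at the rate $\gamma$.} Apply \eqref{damping} on $(k,k+1)$. By the Cauchy--Schwarz inequality, \eqref{small} and \eqref{equiv}, for $k_0\le k\le n-1$,
\[
|\zeta_\phi(k+1)|\le e^{-\gamma}(1+b_k)\,|\zeta_\phi(k)|,\qquad
b_k:=C\big(e^{-\kappa k/2}+e^{-\kappa(\ell-k)}\big).
\]
Summing two geometric series, we see that $\sum_{k=k_0}^{n-1}b_k$ is bounded independently of $\ell$. Hence so is the product of the factors $1+b_k$, and
\[
|\zeta_\phi(n-1)|\le Ce^{-\gamma(n-1-k_0)}|\zeta_\phi(k_0)|\le Ce^{-\gamma\ell}.
\]
Finally, \eqref{cut} with $k=n-1$ and \eqref{equiv} give $D\le C|\zeta_\phi(n-1)|^2\le Ce^{-2\gamma\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k$, and set $L:=d_k/\e$ and $u(y):=w(x_k+\e y)$. Then $u(0)=u(L)=0$, and the interval $(x_k,x_{k+1})$ contributes $E(u;(0,L))$ to $E_\e(w;\T)$. It therefore suffices to show that
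\begin{equation}\label{gap}
E(u;(0,L))\ge m_1-Ce^{-\gamma L}.
\end{equation}
If $L\ge2$, apply Proposition \ref{half} with $\ell=L/2$ to $u$ and to $u(L-\cdot)$, and add. If $L<2$, then $u'$ has a zero by Rolle's theorem, so $\int_0^L(u')^2dy\le4\int_0^L(u'')^2dy$. As $q<1/4$, we get $E(u;(0,L))\ge0$, and \eqref{gap} holds for any $C\ge m_1e^{2\gamma}$.
\end{proof}

\begin{rem}\label{interval}
Suppose that $w\in H^2((a_0,b_0))$ vanishes at $x_1<\dots<x_N$, and that $d_0:=x_1-a_0$ and $d_N:=b_0-x_N$ are at least $\e$. Use \eqref{gap} between the zeros and Proposition \ref{half} on the two end intervals. This gives \eqref{mainbound} on $(a_0,b_0)$, with the sum running from $0$ to $N$. In the two end terms $\gamma$ may even be replaced by $2\gamma$.
\end{rem}

\section{Slow Motion Dynamics: Proof of Theorem \ref{slow}}

\begin{proof}[Proof of Theorem \ref{slow}]
The functional $E_\e$ is $C^1$ on $H^2(\T)$, and $u^\e\in H^1((0,T);H^2(\T))$ for every $T$. The chain rule, an integration by parts and \eqref{PDE} give
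\begin{equation}\label{dissipation}
\int_0^t\!\!\int_\T|u^\e_t|^2\,dx\,ds=\e\big(E_\e(u_{0,\e};\T)-E_\e(u^\e(\cdot,t);\T)\big).
\end{equation}
The function $g(t):=\|u^\e(\cdot,t)-u_{0,\e}\|_{L^1(\T)}$ is continuous, and $g(0)=0$.

Suppose that $t\le T_\e$ and $g(t)\le\delta$. Then $\|u^\e(\cdot,t)-v\|_{L^1(\T)}\le2\delta$. For each jump point $y$ of $v$, the function $u^\e(\cdot,t)$ must vanish somewhere in $[y-2\delta,y+2\delta]$. Otherwise it would have a sign opposite to that of $v$ on one half of this interval, and its $L^1$ distance from $v$ would exceed $2\delta$. We thus have $N$ zeros whose gaps are at least $d-4\delta$. By the Cauchy--Schwarz inequality, \eqref{dissipation}, \eqref{data} and Theorem \ref{main},
\begin{equation}\label{final}
g(t)^2\le t\int_0^t\!\!\int_\T|u^\e_t|^2\,dx\,ds
\le\e T_\e\Big(\frac1{h(\e)}+C_0Ne^{-(d-4\delta)\gamma/\e}\Big)
\le(1+C_0N)\,\e\,\delta^2.
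\end{equation}
The right--hand side is less than $\delta^2$, so $g$ cannot take the value $\delta$ on $[0,T_\e]$. By continuity, $g<\delta$ on all of $[0,T_\e]$. Hence \eqref{final} holds throughout this interval, which is \eqref{slowbound}.
\end{proof}

\end{document}
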